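\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\J{\mathbb J}
\def\K{\mathbb K}
\def\D{\mathscr D}
\def\H{\mathscr H}
\def\U{\mathscr U}
\def\V{\mathscr V}
\def\M{\mathscr M}
\def\R{\mathscr R}
\def\N{\mathscr N}
\def\u{\mathbf u}
\def\v{\mathbf v}
\def\w{\mathbf w}
\def\k{\mathbf k}
\def\x{\mathbf x}
\def\bV{\mathbf V}
\def\bxi{\boldsymbol\xi}
\def\z{\hat{\mathbf z}}
\def\kh{\hat{\mathbf k}}
\def\p{\varphi}
\def\Dt{\mathrm D_t}

\begin{document}

\title{Uniqueness and loss of Hamiltonian structure in shallow-water
dynamics with thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The thermal rotating shallow-water model, or IL$^0$PE, is Hamiltonian
  with respect to the Morrison--Greene bracket. We ask whether it has
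  other Hamiltonian structures, and what happens when vertical structure
  is added. We allow Poisson operators of any finite order, with
  coefficients depending on any finite number of derivatives of the
  fields. We first turn a consequence of the Jacobi identity into a
  transport equation along rays. We then prove that the Morrison--Greene
  operator is the only one for the IL$^0$PE, up to a constant factor.
  Adding stratification produces infinitely many more, whose form we
  determine. Adding both stratification and velocity shear, as in Ripa's
  IL$^1$PE, leaves none, for any number of layers. In particular, the
  bracket proposed for that model in 1995 violates the Jacobi identity,
  and no local bracket can replace it.
\end{abstract}

\tableofcontents

\section{Introduction}

Ripa's inhomogeneous-layer (IL) models \cite{Ripa95} approximate the
primitive equations (PE) by restricting how velocity and buoyancy vary
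with depth. In the IL$^0$PE neither varies. In the IL$^{(0,\alpha)}$PE
buoyancy is a polynomial of degree $\alpha$ in depth. In the IL$^1$PE both
fields are linear in depth, so that a current in thermal-wind balance can
be represented within a single layer.

The Hamiltonian structure of the IL$^0$PE goes back to Ripa \cite{Ripa93};
see also Dellar \cite{Dellar}. Beron-Vera \cite{BVa} identified it with
that of Morrison and Greene \cite{MG}, allowed a general potential energy,
and verified the Jacobi identity for any number of densities. This
structure was then carried over to the IL$^{(0,\alpha)}$PE \cite{BVb} and
to its nonhydrostatic version \cite{BVd}. All of these are existence
results for depth-independent velocity.

The case with shear has remained unsettled. Ripa \cite{Ripa95} wrote the
IL$^1$PE in terms of its energy and an antisymmetric bracket, without
proving the Jacobi identity. A proof was announced in the 2003 preprint of
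the multilayer extension \cite{BVc}, while the published version presents
the Hamiltonian structure as only suggested. It is remarked in \cite{BVb}
that the IL$^1$PE lacks the geometry of the IL$^{(0,\alpha)}$PE. A related
model of sheared flow has a variational principle with nonholonomic
constraints \cite{GG}. To our knowledge, nothing so far has ruled out that
the IL$^1$PE is Hamiltonian with some other bracket.

Here we treat \emph{all} local Poisson operators, of any order. The
IL$^0$PE has exactly one up to scale (Theorem \ref{thm:0}), which adds
uniqueness to the main result of \cite{BVa}. The IL$^{(0,\alpha)}$PE with
$\alpha\ge1$ has infinitely many, and they differ from a multiple of the
known one only in their action on passive fields (Theorem \ref{thm:a}).
The IL$^1$PE has none (Theorem \ref{thm:1}).

We start from a standard necessary condition \cite{Olver,KKV}. It has been
worked out for quasilinear systems and operators of a prescribed form
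\cite{VV}, including first-order operators in several dimensions \cite{HC}.
We analyze it at arbitrary order with the classical tools of geometric
optics \cite{Lax,LH}. Eliminating highest derivatives is also standard;
see \cite{Shev} for a recent use on the symmetries and conservation laws
of the incompressible Euler equations. The main difficulty comes from the
modes carried with the fluid, for which that elimination fails. We deal
with them by passing to complex wavevectors with $\k\cdot\k=0$. Two
calculations are deferred to appendices.

\section{Background: Invariant operators}

\subsection{The rigid body}

A system need not determine its bracket. The free rigid body obeys
$\dot{\mathbf M}=\nabla C\times\nabla H$, where
$C=\frac12|\mathbf M|^2$ and $H$ is the energy. It is Hamiltonian with
Poisson tensor $\nabla C\times(\cdot)$ and Hamiltonian $H$, and also with
Poisson tensor $-\nabla H\times(\cdot)$ and Hamiltonian $C$ \cite{Nambu}.
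One-dimensional shallow-water flow likewise has several Hamiltonian
structures \cite{ON}. In each case every one of the Poisson tensors is
preserved by the flow. This condition is \emph{linear} in the tensor, and
it is the one we shall solve.

\subsection{Local Hamiltonian structures}

Consider a system for $\p(\x,t)\in\mathbb R^m$, $\x\in\mathbb R^2$,
\begin{equation}
  \partial_t\p+A^j(\p)\partial_j\p=b(\x,\p),
  \label{eq:sys}
\end{equation}
with summation over $j=1,2$, and put $A=A(\k):=A^jk_j$. The linearized
system is $\partial_tY=LY$, where
\begin{equation}
  L=-A^j\partial_j+B,\qquad
  BY=-(Y\cdot\partial_\p A^j)\partial_j\p+b_\p Y .
\end{equation}
A \emph{local function} is a smooth function of $\x$, $\p$ and finitely
many spatial derivatives of $\p$. It need only be defined on a connected
open set of these variables, with all higher derivatives left free. The
symbols $\partial_j$ and $\partial_t$ denote total derivatives, the latter
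evaluated with \eqref{eq:sys}. A \emph{local operator} is a finite sum
$\J=\sum_{|I|\le N}J_I\partial^I$ whose coefficients are real $m\times m$
matrices of local functions.

A \emph{local Hamiltonian structure} for \eqref{eq:sys} consists of a
skew-adjoint local operator $\J$ and a functional $\H$ such that
$\partial_t\p=\J\,\delta\H/\delta\p$ and the bracket
\begin{equation}
  \{\U,\V\}=\int\frac{\delta\U}{\delta\p}\cdot\J\frac{\delta\V}{\delta\p}
\end{equation}
satisfies the Jacobi identity. Take $\U=\int a\cdot\p$ and
$\V=\int a'\cdot\p$ with $a,a'$ of compact support. The variational
derivative of $\{\U,\H\}$ is $L^*a$, where $*$ is the formal adjoint. So
the identity
$\{\{\U,\V\},\H\}=\{\{\U,\H\},\V\}+\{\U,\{\V,\H\}\}$ gives
\begin{equation}
  \partial_t\J=L\J+\J L^*.
  \label{eq:inv}
\end{equation}
Any local operator satisfying \eqref{eq:inv}, skew-adjoint or not, will be
called \emph{invariant}. Invariance is preserved by taking adjoints and by
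pointwise changes of the variables $\p$.

\begin{remark}
  Only test functions supported in the interior of the flow domain were
  used. Boundary conditions, and the admissibility questions raised in
  \cite{BVa}, therefore have no bearing on \eqref{eq:inv}.
\end{remark}

\subsection{Transport along rays}

Let $S=\sum_{|I|=N}J_I\k^I$ be the top symbol of $\J$. We work on an open
set of $(\p,\k)$ where $A$ is diagonalizable and its eigenvalues, which
may be complex, have constant multiplicity. For an eigenvalue $\lambda$,
let the columns of $R$ and the rows of $l$ be bases of its right and left
eigenvectors, with $lR=\mathrm{Id}$. Define
\begin{equation}
  \mu:=lSl^\top,\qquad V^j:=\partial_{k_j}\lambda,\qquad
  \D:=\partial_t+V^j\partial_j-(\partial_j\lambda)\partial_{k_j}.
\end{equation}
Thus $\bV$ is the group velocity and $\D$ is the derivative along rays.
Transposition involves no complex conjugation.

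\begin{lemma}\label{lem:tr}
  If $\J$ is invariant, then $S=\sum_\lambda R\mu R^\top$, and each block
  $\mu$ satisfies
  \begin{equation}
    \D\mu+G\mu+\mu G^\top=(\partial_jV^j)\mu,\qquad
    G:=l\big(\D R+(A^j-V^j)\partial_jR-BR\big).
    \label{eq:tr}
  \end{equation}
\end{lemma}

The proof is in App.\ A. For a simple eigenvalue, \eqref{eq:tr} reads
$\D\mu=\gamma\mu$ with $\gamma:=\partial_jV^j-2G$. The function $\gamma$
is affine in the first derivatives $Z_j=\partial_j\p$. We denote its
linear part by $\gamma_1(Z)$.

\subsection{Two consequences}

The first lemma below will be used for gravity waves, and the second for
modes carried with the fluid.

\begin{lemma}\label{lem:curved}
  Let $\lambda$ be simple, and suppose that at each point considered
  \begin{equation}
    \det\big(\bV\cdot\bxi-A(\bxi)\big)\not\equiv0
    \quad\text{as a polynomial in }\bxi.
    \label{eq:det}
  \end{equation}
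  Let $\mu$ be a local function, depending also on $\k$, with
  $\D\mu=\gamma\mu$ for some $\gamma$ affine in first derivatives. Then
  $\mu$ is locally a function of $(\x,\p,\k)$ alone, and
  \begin{equation}
    \mu_\p(V^j-A^j)Z_j-\mu_{k_j}\lambda_\p Z_j=\gamma_1(Z)\mu
    \quad\text{for all }Z.
    \label{eq:lin}
  \end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ involve derivatives up to order $K\ge1$. Derivatives of order
$K+1$ enter the equation only through
$\sum_{|I|=K}\mu_{\partial^I\p}(V^j-A^j)\partial_j\partial^I\p$, so this
sum vanishes identically. Hence the row vector
$\sum_{|I|=K}\mu_{\partial^I\p}\bxi^I$ annihilates $\bV\cdot\bxi-A(\bxi)$
for every $\bxi$, and it is zero by \eqref{eq:det}. We descend in this way
to $K=0$. The equation is then affine in $Z$, which ranges over an open
set, and \eqref{eq:lin} is its linear part.
\end{proof}

Now write $Q:=k_1^2+k_2^2$ and $\k^\perp:=(-k_2,k_1)$. Suppose that
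$\lambda=\bV\cdot\k$, where the two components of $\bV$ are among the
state variables. Then $\D$ maps forms (homogeneous polynomials) in $\k$
with local coefficients to forms of the same degree, and
\begin{equation}
  \D Q=-2\k\cdot(\k\cdot\nabla)\bV,\qquad
  \k^\perp\cdot(\k^\perp\cdot\nabla)\bV=Q\nabla\cdot\bV+\tfrac12\D Q.
  \label{eq:DQ}
\end{equation}

\begin{lemma}\label{lem:flat}
  In this setting, let $\mu$ be a real form in $\k$ with local
  coefficients such that
  \begin{equation}
    Q\D\mu+(d\,\D Q+E)\mu=0 .
  \end{equation}
  Here $d>0$ is a constant, and $E$ is a quadratic form with local
  coefficients whose value at $\k=(1,\mathrm i)$ does not involve
  derivatives of $\bV$. Then $\mu=0$.
\end{lemma}

\begin{proof}
Otherwise write $\mu=Q^{e}\mu'$, with $e\ge0$ the largest integer such
that $Q^e$ divides $\mu$ everywhere. Then
$Q\D\mu'+((d+e)\D Q+E)\mu'=0$. At $\k=(1,\mathrm i)$ we have $Q=0$ and
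\[
  \D Q=-2\big(\partial_1V^1-\partial_2V^2
  +\mathrm i(\partial_1V^2+\partial_2V^1)\big).
\]
So $(d+e)\D Q+E$ is nonzero there on a dense set of the local variables,
and $\mu'(1,\mathrm i)\equiv0$. Since $\mu'$ is real, $Q$ divides it
everywhere. This contradicts the choice of $e$.
\end{proof}

\section{The IL$^0$PE model}

Let $\u$, $h>0$ and $\theta$ be velocity, thickness and buoyancy, and let
$\Dt:=\partial_t+\u\cdot\nabla$. We consider the generalized model of
\cite{BVa},
\begin{equation}
  \Dt\u+f\z\times\u+h^{-1}\nabla p=0,\qquad
  \Dt h+h\nabla\cdot\u=0,\qquad \Dt\theta=0,
  \label{eq:il0}
\end{equation}
where $f(\x)$ and $U(h,\theta)$ are smooth and $p=h^2U_h$. We assume
\begin{equation}
  c^2:=p_h>0,\qquad p_\theta\ne0 .
  \label{eq:eos}
\end{equation}
The IL$^0$PE proper has $U=\frac12h\theta$, and satisfies \eqref{eq:eos}
when $\theta>0$. It is known \cite{MG,Ripa93,BVa} that \eqref{eq:il0} has
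the local Hamiltonian structure
\begin{equation}
  \J_0=-\begin{pmatrix}
    q\,\z\times(\cdot)&\nabla(\cdot)&-(\cdot)h^{-1}\nabla\theta\\
    \nabla\cdot(\cdot)&0&0\\
    h^{-1}\nabla\theta\cdot(\cdot)&0&0
  \end{pmatrix},\qquad
  \H_0=\int\tfrac12h|\u|^2+hU,
  \label{eq:J0}
\end{equation}
with $q=(\z\cdot\nabla\times\u+f)/h$. In particular, $\J_0$ is invariant.

\begin{theorem}\label{thm:0}
  Under \eqref{eq:eos}, every invariant local operator of \eqref{eq:il0}
  is $C\J_0$ for a constant $C$. Hence every local Hamiltonian structure
  has $\J=C\J_0$ with $C\neq0$, and $\H=C^{-1}\H_0$ up to a Casimir.
\end{theorem}

The second statement follows at once from the first. To prove the first,
we use the variables $\p=(\u,p,\theta)$, in which
$\Dt p+hc^2\nabla\cdot\u=0$ and
\begin{equation}
  (A-\u\cdot\k)Y=\big(h^{-1}Y_p\k,\ hc^2\,\k\cdot Y_\u,\ 0\big).
\end{equation}
The eigenvalues are $\u\cdot\k\pm c|\k|$, each simple, and $\u\cdot\k$,
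which is double and semisimple. Let $\J$ be invariant and of order at most
$N$.

\subsection{Gravity waves}\label{sec:grav}

Take $\lambda=\u\cdot\k+c|\k|$ and $\kh=\k/|\k|$. Then $\bV=\u+c\kh$, and
we may take $l=(hc\kh,1,0)$. The determinant in \eqref{eq:det} equals
$c^4(\kh\cdot\bxi)^2((\kh\cdot\bxi)^2-|\bxi|^2)$, so Lemma
\ref{lem:curved} is available. The block of $\J_0$ is
$\mu_0=-2hc^3|\k|\ne0$. Since $\mu$ and $\mu_0$ satisfy the same scalar
equation, $F:=\mu/\mu_0$ obeys $\D F=0$. Hence $F=F(\x,\p,\k)$ locally.

Put $Z_j=\xi_j(Y_\u,0,0)$ in \eqref{eq:lin}, with $\gamma=0$. This gives
\begin{equation}
  c(\kh\cdot\bxi)(F_\u\cdot Y_\u)-hc^2F_p\,\bxi\cdot Y_\u
  -(F_\k\cdot\bxi)(\k\cdot Y_\u)=0 .
\end{equation}
Letting $\bxi$ and $Y_\u$ each equal $\kh$ or $\kh^\perp$, we obtain
\begin{equation}
  F_p=0,\qquad F_\u\cdot\kh^\perp=F_\k\cdot\kh^\perp=0,\qquad
  cF_\u\cdot\kh=F_\k\cdot\k .
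\end{equation}
So $F$, and with it $F_\u$, does not depend on the direction of $\k$.
But $F_\u$ is parallel to $\k$. Therefore $F_\u=0$, and then $F_\k=0$.
The choice $Z_j=\xi_j(0,0,1)$ now gives $F_\theta=0$. What remains of
$\D F=0$ is $(\u+c\kh)\cdot F_\x=0$, and varying $\u$ gives $F_\x=0$.

Thus $F$ is a constant $C$. As $F$ is homogeneous of degree $N-1$ in $\k$,
we have $C=0$ unless $N=1$. If $N=1$, we replace $\J$ by $\J-C\J_0$. In
either case the block vanishes for all $\k\ne0$. The change
$\k\mapsto-\k$ exchanges the two gravity-wave eigenspaces and multiplies
$S$ by $(-1)^N$, so the other gravity-wave block vanishes too.

\subsection{Vorticity and buoyancy modes}\label{sec:vort}

We are left with $S=R\mu R^\top$, where the columns of $R$ are
$(\k^\perp,0,0)$ and $(0,0,1)$. The rows of $l$ are $(\k^\perp/Q,0,0)$ and
$(0,0,1)$. Because $S$ is polynomial and $k_1,k_2$ are coprime, the four
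entries of $\mu$ are forms in $\k$. Using \eqref{eq:DQ} with $\bV=\u$, we
find
\begin{equation}
  G=\begin{pmatrix}\D Q/Q+\nabla\cdot\u&P/Q\\T&0\end{pmatrix},\qquad
  P:=\kappa\,\k^\perp\cdot\nabla p,\qquad T:=\k^\perp\cdot\nabla\theta,
\end{equation}
where $\kappa:=\partial_\theta h^{-1}|_p=p_\theta/(hc)^2\ne0$. For
$\nu:=h\mu$, equation \eqref{eq:tr} becomes $\D\nu+G\nu+\nu G^\top=0$.

The difference $\nu^{12}-\nu^{21}$ satisfies the equation of Lemma
\ref{lem:flat} with $d=1$ and $E=Q\nabla\cdot\u$. So $\nu$ is symmetric,
and its entries $\nu_1=\nu^{11}$, $\nu_2=\nu^{12}$, $\nu_3=\nu^{22}$
satisfy
\begin{equation}
  \begin{aligned}
    Q\D\nu_1+2(\D Q+Q\nabla\cdot\u)\nu_1+2P\nu_2&=0,\\
    Q\D\nu_2+(\D Q+Q\nabla\cdot\u)\nu_2+P\nu_3+QT\nu_1&=0,\\
    \D\nu_3+2T\nu_2&=0 .
  \end{aligned}
  \label{eq:nu}
\end{equation}

\begin{lemma}\label{lem:nu}
  The only forms with local coefficients that solve \eqref{eq:nu} are
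  $\nu_1=\nu_2=\nu_3=0$.
\end{lemma}

\begin{proof}
We reduce \eqref{eq:nu} to a rank condition and verify that condition on
one particle path.

\emph{Reduction.} Let $y$ be the vector of coefficients of the three
forms. Divide the first two equations by $Q$, with remainder. Then
\eqref{eq:nu} is equivalent to a system
\begin{equation}
  \Dt y=\mathsf My,\qquad \mathsf C_0y=0,
  \label{eq:ode}
\end{equation}
where $\mathsf M$ and $\mathsf C_0$ are linear in $\nabla\p$, with
coefficients smooth in $\p$. Define
$\mathsf C_{j+1}:=\Dt\mathsf C_j+\mathsf C_j\mathsf M$, so that
$\mathsf C_jy=0$ for all $j$. Fix $(\x,\p)$. It suffices to find one
maximal minor of a stack $(\mathsf C_0;\dots;\mathsf C_j)$ that is a
nonzero polynomial in the derivatives of $\p$. Indeed, $y$ then vanishes
for a dense set of values of these derivatives, and so for all of them.

Assign weight $|I|$ to $\partial^I\p$ and weight $|I|+1$ to $\partial^If$.
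Then $\mathsf C_j$ is homogeneous of weight $j+1$. The part of a minor
that has highest weight in the derivatives of $\p$ is obtained by setting
$f\equiv0$. So we may assume $f\equiv0$.

\emph{A test flow.} Let $(u^0_1,u^0_2,p^0,\theta^0)$ be the chosen state.
Flows independent of $x_2$, with $u_2=u_2^0$, satisfy
\[
  \partial_\zeta u_1=-(hc)^{-2}\partial_tp,\qquad
  \partial_\zeta p=-\partial_tu_1,\qquad \partial_t\theta=0
\]
in the Lagrangian mass coordinate $\zeta$, for which
$\partial_1=h\partial_\zeta$. Take $\theta=\theta^0+\zeta$, and prescribe
$u_1=u_1^0+\frac12t^2$ and $p=p^0$ on $\zeta=0$. Recursion in powers of
$\zeta$ gives a formal power series solution in $(\zeta,t)$, which is all
we need. Along the path $\zeta=0$, both $h$ and $\kappa$ are constant, and
\[
  \nabla\u=0,\qquad T=-hk_2,\qquad P=\kappa hk_2t .
\]

Evaluate the $\mathsf C_j$ on this flow at $\zeta=t=0$, and suppose they
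all annihilate a vector $y^0$. Let $y(t)$ be the formal solution of
$\dot y=\mathsf My$ along the path with $y(0)=y^0$. The $j$th derivative
of $\mathsf C_0y$ at $t=0$ is $\mathsf C_jy^0=0$. So $y(t)$ gives a formal
solution of \eqref{eq:nu} with $\D=\mathrm d/\mathrm dt$ and $\D Q=0$.
Eliminating $\nu_1$ and $\nu_2$, we get
\[
  Q\dddot\nu_3=2T(2P\dot\nu_3+\dot P\nu_3)
  =-2\kappa h^2k_2^2(2t\dot\nu_3+\nu_3).
\]
With $\nu_3=\sum_je_j(\k)t^j$, this says
\begin{equation}
  (j+1)(j+2)(j+3)\,Qe_{j+3}=-2\kappa h^2(2j+1)k_2^2\,e_j,\qquad j\ge0 .
\end{equation}
Since $Q$ and $k_2$ are coprime, iteration shows that each polynomial
$e_j$ is divisible by every power of $Q$. Hence $\nu_3=0$, and
\eqref{eq:nu} gives $\nu_2=\nu_1=0$. Thus $y^0=0$. The $\mathsf C_j$
therefore have no common null vector at this point, and a finite stack of
them has full column rank.
\end{proof}

We have shown that $S=0$, after subtracting a multiple of $\J_0$ if $N=1$.
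Descending from $N$ to $0$ proves Theorem \ref{thm:0}.\qed

\begin{remark}\label{rem:hl}
  The theorem also holds for the homogeneous-layer model (HLPE), in which
  $\theta$ is absent. Section \ref{sec:grav} is unchanged except for a
  factor in the determinant. Only the first equation of \eqref{eq:nu}
  remains, with $P=0$, and Lemma \ref{lem:flat} applies with $d=2$.
\end{remark}

\subsection{Additional densities}

Adjoin to \eqref{eq:il0} passive fields $\tau_1,\dots,\tau_\alpha$ with
$\Dt\tau_a=0$, and extend $\J_0$ by treating each $\tau_a$ in the same way
as $\theta$. This is the bracket with $\alpha+2$ densities of \cite{BVa}.
The IL$^{(0,\alpha)}$PE is of this form \cite{BVb,BVd}. Its pressure
involves a single linear combination $\theta$ of the advected buoyancy
coefficients, and the $\tau_a$ are the remaining coefficients. We write
$[a,a']:=\z\cdot\nabla a\times\nabla a'$.

\begin{theorem}\label{thm:a}
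  Let $\alpha\ge1$ and assume \eqref{eq:eos}. The invariant local
  operators are exactly the operators $C\J_0+\Pi$, where $C$ is constant,
  $\Pi$ is local and vanishes outside the $(\tau,\tau)$ block, and
  $\Pi\circ h$ commutes with $\Dt$. For any smooth function $\psi$, the
  operator $\Pi_\psi$ whose only entry is
  \begin{equation}
    h^{-1}\big[\psi(\theta),h^{-1}(\cdot)\big]
    \quad\text{in the $(\tau_1,\tau_1)$ slot}
  \end{equation}
  gives a local Hamiltonian structure $(\J_0+\Pi_\psi,\H_0)$.
\end{theorem}

\begin{proof}
The active fields $(\u,h,\theta)$ form a closed subsystem. So the active
block of an invariant $\J$ satisfies \eqref{eq:inv} with the linearization
$L_0$ of \eqref{eq:il0}, although its coefficients may depend on the
$\tau_a$ and their derivatives. The proof of Theorem \ref{thm:0} allows
this. In Lemma \ref{lem:curved} we use the full matrix $A$, which
multiplies the determinant by $(c\,\kh\cdot\bxi)^\alpha$, and
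$F_{\tau_a}=0$ follows just as $F_\theta=0$ did. Section \ref{sec:vort}
needs no change. After subtracting $C\J_0$, the active block is zero.

Let $\K$ be a column of the (active, $\tau$) block. It satisfies
$\partial_t\K=L_0\K+\K\circ\nabla\cdot(\u\,\cdot)$. Together with
$\partial_th+\nabla\cdot h\u=0$, this shows that $\K h\K^*$ satisfies
\eqref{eq:inv} with $L_0$. It is therefore a multiple of the skew-adjoint
operator \eqref{eq:J0}. Being self-adjoint, it is zero. Its top symbol is
$\pm hS_\K S_\K^\top$, where $S_\K$ is the top symbol of $\K$, so $\K=0$.
The same argument for $\J^*$ removes the ($\tau$, active) block.

For the remaining block, \eqref{eq:inv} reads
$\partial_t\Pi=-\u\cdot\nabla\,\Pi+\Pi\circ\nabla\cdot(\u\,\cdot)$. This
says that $\Pi\circ h$ commutes with $\Dt$. Conversely, any such $\Pi$ is
invariant. Finally, $\Pi_\psi$ is skew-adjoint, and it annihilates
$\delta\H_0/\delta\p$ because $\H_0$ does not depend on $\tau_1$. The
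Jacobi identity for $\J_0+\Pi_\psi$ is proved in App.\ B.
\end{proof}

\begin{remark}
  The derivations $\Gamma_0=h^{-1}[\theta,\cdot]$ and
  $\Gamma_1=h^{-1}[\tau_1,\cdot]$ commute with $\Dt$, and they are
  independent where $[\theta,\tau_1]\ne0$. There the condition on $\Pi$
  says that each entry is a finite sum
  $\sum\pi_{ij}\Gamma_0^i\Gamma_1^j\circ h^{-1}$ with $\Dt\pi_{ij}=0$.
  A family of Hamiltonian structures involving an arbitrary function is
  also known for a one-dimensional drift-flux model \cite{OBPS}.
\end{remark}

\section{The IL$^1$PE model}

Consider $n\ge1$ layers. In each one, velocity and buoyancy are
$\u+\sigma\w$ and $\theta+\sigma s$, where $\sigma\in[-1,1]$ is the scaled
vertical coordinate. Put $\eta:=\log h$ and
$\Lambda:=\frac13h^{-1}\nabla\cdot h\w$. Omitting the layer index, the
equations are \cite{Ripa95}, \cite[eq.\ (2.7) of the preprint]{BVc}
\begin{equation}
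  \begin{aligned}
    &\Dt\eta+\nabla\cdot\u=0,\\
    &\Dt\theta+\tfrac13\w\cdot\nabla s+\Lambda s=0,\\
    &\Dt s+\w\cdot\nabla\theta=0,\\
    &\Dt\u+\tfrac13(\w\cdot\nabla)\w+\Lambda\w+f\z\times\u
      +(\theta-\tfrac13s)\nabla h+\tfrac12h\nabla(\theta-\tfrac13s)
      +\theta\nabla\tilde h+\nabla\tilde p=0,\\
    &\Dt\w+(\w\cdot\nabla)\u+f\z\times\w
      +\tfrac12s\nabla h+\tfrac12h\nabla\theta+s\nabla\tilde h=0 .
  \end{aligned}
  \label{eq:il1}
\end{equation}
For layer $i$, the coupling terms are
$\tilde h=h_0(\x)+\sum_{i'<i}h^{(i')}$ and
$\tilde p=\sum_{i'>i}h^{(i')}\theta^{(i')}$.

\begin{theorem}\label{thm:1}
  For any $n\ge1$ and any smooth $f(\x)$ and $h_0(\x)$, the only invariant
  local operator of \eqref{eq:il1} is zero. Hence the IL$^1$PE has no
  local Hamiltonian structure, whatever the Hamiltonian. In particular,
  the brackets of \cite{Ripa95,BVc} do not satisfy the Jacobi identity.
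\end{theorem}

Since local operators may be defined on any open set, restricting to
stably stratified or hyperbolic states does not avoid this conclusion.

We shall prove that the top symbol $S$ of an invariant operator vanishes.
Call a simple eigenvalue \emph{obstructed} at $(\p,\k)$ if \eqref{eq:det}
holds and the linear map $\Phi:\mathbb C^{2m}\to\mathbb C^{m+3}$,
\begin{equation}
  \Phi(Z):=\big((V^j-A^j)Z_j,\ \lambda_\p Z_1,\ \lambda_\p Z_2,\
  \gamma_1(Z)\big),
\end{equation}
is onto. Both conditions are open. Choosing $Z$ with $\Phi(Z)=(0,0,0,1)$
in \eqref{eq:lin} shows that \emph{the block $\mu$ of an obstructed
eigenvalue vanishes}.

The notion does not depend on the normalization of $R$. Rescaling $R$ by
$\phi(\p,\k)$ adds $-2\D\log\phi$ to $\gamma$, and the linear part of this
term is a combination of the other components of $\Phi$. The notion does
not involve $f$ or $h_0$. It is also unchanged by rotations and by positive
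rescaling of $\k$, so we may take $\k=(1,0)$. Lastly, $R$ and $l$ can be
read from the adjugate of $\lambda-A$, so all quantities involved are
rational in $(h,\theta,s,\u,\w,\lambda)$. Allowing complex states with
$h\ne0$, being obstructed is thus a Zariski-open condition on the
characteristic hypersurface $\det(\lambda-A)=0$.

\subsection{Gravity waves in one layer}

Let $n=1$ and $\k=(1,0)$, and write $g:=h(\theta-\frac13s)$. The matrix
$A=A^1$ is block triangular. On the longitudinal variables
$(\eta,\theta,s,u_1,w_1)$ it is
\begin{equation}
  u_1\mathrm{Id}+\begin{pmatrix}
    0&0&0&1&0\\
    \frac13sw_1&0&\frac13w_1&0&\frac13s\\
    0&w_1&0&0&0\\
    g+\frac13w_1^2&\frac12h&-\frac16h&0&\frac23w_1\\
    \frac12hs&\frac12h&0&w_1&0
  \end{pmatrix}.
  \label{eq:A}
\end{equation}
The two transverse rows are
\begin{equation}
  \begin{aligned}
  (AY)_{u_2}&=u_1Y_{u_2}+\tfrac13(w_1Y_{w_2}+w_2Y_{w_1}+w_1w_2Y_\eta),\\
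  (AY)_{w_2}&=u_1Y_{w_2}+w_1Y_{u_2}.
  \end{aligned}
  \label{eq:Atr}
\end{equation}
They contribute the eigenvalues $u_1\pm w_1/\sqrt3$. With
$\omega=\lambda-u_1$, the characteristic polynomial of \eqref{eq:A} is
\begin{equation}
  \chi=\big(\omega(\omega^2-w_1^2-g)-\tfrac13hsw_1\big)
  \big(\omega^2-\tfrac13w_1^2-\tfrac16hs\big)
  -\tfrac1{12}hs\big(\omega+\tfrac13w_1\big)(4w_1\omega+hs).
\end{equation}
It is linear in $g$. The coefficient of $g$ has the irreducible factors
$\omega$ and $\omega^2-\frac13w_1^2-\frac16hs$, and neither divides
$\chi$. So the hypersurface $\chi=0$ is irreducible.

\begin{lemma}\label{lem:one}
  For states outside a proper algebraic subset, all five roots of $\chi$
  are obstructed.
\end{lemma}

\begin{proof}
It suffices to exhibit one obstructed point of $\chi=0$. By irreducibility
the unobstructed points then form a set of smaller dimension, whose
projection to the state space lies in a proper algebraic subset.

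\emph{The state.} Take $s>0$ small and
\[
  h=1,\qquad\u=\w=0,\qquad g=1-\tfrac16sr,\qquad r:=\frac{3s}{6-s}.
\]
This is a weakly and stably stratified state of rest. The eigenvalues are
$\pm1$, $\pm\sqrt{s(1-r)/6}$ and $0$. We take the simple eigenvalue
$\lambda=1$, for which $\bV=(1,0)$. Condition \eqref{eq:det} holds because
$A(\bxi)$ has the same spectrum for all unit vectors $\bxi$, whereas
$\bV\cdot\bxi$ fills $[-1,1]$. The eigenvectors have no transverse
components, and their longitudinal components are
\[
  R=\big(1,\tfrac13sr,0,1,r\big),\qquad
  \bar l=\big(1,\tfrac rs,-\tfrac16,1,\tfrac13r\big),\qquad
  \bar lR=2+\tfrac23r^2 .
\]
Here $l=\bar l/(\bar lR)$, and $r/s=\frac12+\frac16r$. Put
$\N(Y,Y'):=(Y\cdot\partial_\p A^1)Y'$, so that
$\lambda_\p Y=l\N(Y,R)$. Differentiating \eqref{eq:A}, we find
\begin{equation}
  \lambda_{u_1}=1,\qquad
  (\bar lR)\lambda_{w_1}=\tfrac43r-\tfrac1{18}sr .
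  \label{eq:lw}
\end{equation}
Moreover $\lambda_\p R\to\frac32$ as $s\to0$, so $\lambda_\p R\ne0$. From
\eqref{eq:il1}, for any $Y$,
\begin{equation}
  \bar lA^2Y=Y_{u_2}+\tfrac13rY_{w_2}.
  \label{eq:lA2}
\end{equation}

\emph{The first $m+2$ components of $\Phi$ are onto.} The map
$Z_1\mapsto((1-A^1)Z_1,\lambda_\p Z_1)$ has image
$\ker l\times\mathbb C$. By \eqref{eq:lA2}, the gradient $\partial_2u_2$
supplies the direction missing from $\ker l$, and it has
$\lambda_\p Z_2=0$. The gradient $\partial_2u_1$ has
$\lambda_\p Z_2\ne0$. So it remains to find $Z$ in the kernel of these
components with $\gamma_1(Z)\ne0$.

\emph{The gradient.} Let the only nonzero entries of $Z_2$ be
$\partial_2u_2=r$ and $\partial_2w_2=-3$. Let $Z_1$ be longitudinal,
\[
  Z_1=-rX+aR,\qquad X:=(0,2,0,1,1),
\]
with $a$ fixed by $\lambda_\p Z_1=0$. Then $\lambda_\p Z_2=0$ and
\[
  (1-A^1)Z_1=(r,-s,0,0,0)=A^2Z_2 .
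\]
So $Z$ is in the kernel. In particular, $\D R$ contributes nothing to
$\gamma_1(Z)$.

\emph{The value of $\gamma_1$.} At $\k=(1,0)$, homogeneity and isotropy
give $V^1=\lambda$ and $V^2=u_2+\lambda_{w_1}w_2$. Hence
\begin{equation}
  \partial_jV^j=r-3\lambda_{w_1}.
  \label{eq:divV}
\end{equation}
Since $l(A^1-V^1)=0$ and $V^2=0$ at our state, the linear part $G_1$ of
$G$ is given by
\[
  (\bar lR)G_1=\bar l\N(R,Z_1)+\bar l(R\cdot\partial_\p A^2)Z_2
  +\bar lA^2\partial_2R .
\]
The second term comes only from $\frac13w_1\partial_2w_2$ in the $u_1$
equation, and equals $-r$. For the third, \eqref{eq:Atr} gives
$R_{u_2}=\frac13rw_2$ and $R_{w_2}=0$ when $w_1=0$. By \eqref{eq:lA2},
this term also equals $-r$. For the first, \eqref{eq:A} gives
\begin{align*}
  \N(R,X)&=\big(0,\,2,\,2r,\,2+\tfrac23r,\,2+r\big),&
  \bar l\N(R,X)&=3+\tfrac43r+\tfrac13r^2,\\
  \N(X,R)&=\big(1,\,\tfrac13s(1+r),\,\tfrac13sr,\,3+\tfrac23r,\,1+r\big),&
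  \bar l\N(X,R)&=4+\tfrac43r+\tfrac23r^2-\tfrac1{18}sr .
\end{align*}
Because $\bar l\N(Z_1,R)=0$, we may antisymmetrize, which removes $a$:
\[
  \bar l\N(R,Z_1)=-r\big(\bar l\N(R,X)-\bar l\N(X,R)\big)
  =r\big(1+\tfrac13r^2-\tfrac1{18}sr\big).
\]
Combining this with \eqref{eq:lw} and \eqref{eq:divV}, we obtain
\[
  (\bar lR)\gamma_1=r\big(2+\tfrac23r^2\big)-4r+\tfrac16sr
  -2r\big(1+\tfrac13r^2-\tfrac1{18}sr\big)+4r
  =\tfrac16sr+\tfrac19sr^2 .
\]
That is,
\begin{equation}
  \gamma_1(Z)=\frac{sr(3+2r)}{12(3+r^2)}>0,
  \label{eq:gamma}
\end{equation}
and $\Phi$ is onto.
\end{proof}

\subsection{Gravity waves in several layers}

For $n$ layers, $A$ is again triangular with respect to the splitting into
longitudinal and transverse variables. The transverse eigenvalues are
$u_1\pm w_1/\sqrt3$ for each layer. The others are the roots of a monic
polynomial $\chi_n$ of degree $5n$. We claim that all of these roots are
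obstructed outside a proper algebraic set of states.

Rescale $h^{(i)}\mapsto\varepsilon^{-i}h^{(i)}$ and
$(\theta^{(i)},s^{(i)})\mapsto\varepsilon^i(\theta^{(i)},s^{(i)})$. The
matrices $A^j$ keep their form, except that $h^{(i')}$ enters $\tilde h$
for layer $i$ with the factor $\varepsilon^{i-i'}$. This family is
polynomial in $\varepsilon$, and its members with $\varepsilon\neq0$ are
all equivalent. Because $\chi_n$ is monic, the projection of $\chi_n=0$
to the space of $(\varepsilon,\p)$ is a finite map, hence closed. So the
set of $(\varepsilon,\p)$ having an unobstructed root is Zariski closed.
To prove the claim, it is enough to find one point outside this set with
$\varepsilon=0$.

At $\varepsilon=0$, layer $i$ feels the other layers only through
$\nabla\tilde p$, which involves the layers $i'>i$. The system is thus
triangular in the layer index, and its diagonal blocks are those of one
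layer. Choose a state in which every layer satisfies Lemma \ref{lem:one}
and the spectra of different layers are disjoint. Let $\lambda$ be a root
belonging to layer $i$.

The determinant in \eqref{eq:det} is a product over layers. Its $i$th
factor is nonzero by Lemma \ref{lem:one}, and the others are nonzero at
$\bxi=\k$. Next, $R$ vanishes on the layers $i'>i$, and $l$ vanishes on
the layers $i'<i$. Their layer-$i$ parts are the one-layer eigenvectors.
Hence $\lambda_\p Z_j$ and $\gamma_1(Z)$ involve $Z$ only in the layers
$i'\ge i$, and they reduce to their one-layer values when $Z$ is supported
in layer $i$. If these three rows are grouped with layer $i$, then $\Phi$
is block triangular. Its $i$th diagonal block is onto by Lemma
\ref{lem:one}. Every other diagonal block is onto because $\lambda$ is not
an eigenvalue of that layer. So $\lambda$ is obstructed, which proves the
claim.

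Real states are Zariski dense, and the $2n$ transverse eigenvalues are
generically distinct. Consequently, on an open dense set of real
$(\p,\k)$, all $7n$ eigenvalues are simple and only the $2n$ transverse
blocks of $S$ can be nonzero.

\subsection{Vortical modes}

Fix a layer, work where $s\neq0$, and let $\k$ be arbitrary again. Put
$\u_\pm=\u\pm\w/\sqrt3$ and $\theta_\pm=\theta\pm s/\sqrt3$. Linear
combinations of \eqref{eq:il1} give
\begin{equation}
  \begin{aligned}
    (\partial_t+\u_\pm\cdot\nabla)\theta_\pm+\Lambda s&=0,\\
    (\partial_t+\u_\pm\cdot\nabla)\u_\pm+\Lambda\w
    +f\z\times\u_\pm+\mathbf F_\pm&=0 .
  \end{aligned}
  \label{eq:pm}
\end{equation}
The pressure force $\mathbf F_\pm$ contains no velocities and is a sum of
scalars times gradients. Its contribution to $A$ is therefore parallel to
$\k$.

For $\lambda=\u_\pm\cdot\k$, the right eigenvector $R$ has
$R_{\u_\pm}=\k^\perp$, and all its other components, including
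$R_{\u_\mp}$, vanish. Eliminating $\Lambda$ from \eqref{eq:pm} gives the
left eigenvector,
\begin{equation}
  lY=Q^{-1}\k^\perp\cdot\big(Y_{\u_\pm}-s^{-1}Y_{\theta_\pm}\w\big).
\end{equation}
The $(\u_\pm,\u_\pm)$ block of $S$ is $\mu\,\k^\perp(\k^\perp)^\top$. By
continuity this holds everywhere, with $\mu$ a form in $\k$.

In $lBR$ the variation of $\Lambda$ cancels, and the Coriolis and pressure
terms contribute nothing. Using \eqref{eq:DQ} and
$R_\w=\pm\frac{\sqrt3}2\k^\perp$, we get
\[
  QG=\D Q+Q\big(\nabla\cdot\u_\pm\pm\tfrac{\sqrt3}2\Lambda\big)
  -s^{-1}(\k^\perp\cdot\w)(\k^\perp\cdot\nabla\theta_\pm).
\]
So \eqref{eq:tr} is the equation of Lemma \ref{lem:flat}, with $d=2$ and
\[
  E=Q\big(\nabla\cdot\u_\pm\pm\sqrt3\Lambda\big)
  -2s^{-1}(\k^\perp\cdot\w)(\k^\perp\cdot\nabla\theta_\pm).
\]
At $\k=(1,\mathrm i)$ this contains no velocity gradients, so $\mu=0$.

All blocks now vanish on a dense set. Hence $S=0$, and descending in $N$
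gives $\J=0$. The operator of a Hamiltonian structure is invariant, and it
is nonzero because the evolution \eqref{eq:il1} is nontrivial. The
operators in \cite{Ripa95,BVc} are local and skew-adjoint and they
generate \eqref{eq:il1}, so they must violate the Jacobi identity. This
proves Theorem \ref{thm:1}.\qed

\section{Discussion and outlook}

Table \ref{tab} collects the results. For the IL$^0$PE, the equations of
motion alone determine the bracket: the Jacobi identity, and even
antisymmetry, follow from invariance. In particular, the model has no
local bi-Hamiltonian formulation. The extra structures of the
IL$^{(0,\alpha)}$PE come from its passive fields and leave the bracket
among the active fields unchanged.

\begin{table}[ht]
  \centering
  \renewcommand*{\arraystretch}{1.3}
  \begin{tabular}{lll}
    \hline\hline
    Model & Invariant local operators & Local Hamiltonian structures\\
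    \hline
    HLPE, IL$^0$PE & $C\J_0$ & one, up to scale and Casimirs\\
    IL$^{(0,\alpha)}$PE, $\alpha\ge1$ & $C\J_0+\Pi$ & infinitely many\\
    IL$^1$PE, $n\ge1$ layers & $0$ & none\\
    \hline
  \end{tabular}
  \caption{Summary of Theorems \ref{thm:0}--\ref{thm:1} and Remark
  \ref{rem:hl}.}
  \label{tab}
\end{table}

The obstruction for the IL$^1$PE can be interpreted physically, though the
proof does not rely on this. Along a ray, $\mu$ evolves like the squared
amplitude of a short wave packet integrated over the packet, and a local
solution $\mu\neq0$ amounts to a conserved wave action \cite{BG}. Equation
\eqref{eq:gamma} describes a packet that is amplified at an instant when
its wavevector and the background state it sees are both stationary. So
short gravity waves in the IL$^1$PE have no local conserved action, even
though the model conserves energy. For the gradient used, the rate is of
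second order in the stratification, $\gamma_1\sim s^2/24$. A local
Hamiltonian model with shear must therefore modify \eqref{eq:il1} itself.
Changing the bracket or the Hamiltonian is not enough.

Our theorems concern local operators on open sets of two-dimensional
states. They do not exclude nonlocal brackets, brackets on an enlarged
phase space, or structures that exist only on invariant subsets such as
one-dimensional flows. We have not treated velocity profiles of higher
degree. Lemmas \ref{lem:tr} and \ref{lem:curved} apply to those models as
well, and the rank of $\Phi$ gives a finite algebraic test that a proposed
closure must pass.

\appendix

\section{Transport equation}

We prove Lemma \ref{lem:tr}. With $\partial_j\leftrightarrow k_j$, the
symbol of a product of operators with symbols $a$ and $a'$ is
$aa'+\partial_{k_j}a\,\partial_ja'+\cdots$. The symbols of $L$ and $L^*$
are $-A+B$ and $A^\top+(\partial_jA^j+B)^\top$. Let $S'$ be the part of
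degree $N-1$ of the symbol of $\J$.

The terms of degree $N+1$ in \eqref{eq:inv} give $AS=SA^\top$. So blocks
joining distinct eigenvalues vanish, and $S=\sum_\lambda R\mu R^\top$. The
terms of degree $N$ give
\[
  \partial_tS+A^j\partial_jS-\partial_{k_j}S\,\partial_jA^\top-BS
  -S(\partial_jA^j+B)^\top=S'A^\top-AS' .
\]
Multiply by $l$ on the left and $l^\top$ on the right. The right side
vanishes.

Consider first the contribution of another eigenvalue $\tilde\lambda$,
with data $\tilde R$ and $\tilde\mu$. Since $l\tilde R=0$, it is
\[
  (lA^j\tilde R)\,\tilde\mu\,(l\partial_j\tilde R)^\top
  -(l\partial_{k_j}\tilde R)\,\tilde\mu\,(l\,\partial_jA\,\tilde R)^\top .
\]
Differentiating $A\tilde R=\tilde\lambda\tilde R$ gives
$l(\partial A)\tilde R=(\tilde\lambda-\lambda)\,l\partial\tilde R$ for
$\partial=\partial_j$ and for $\partial=\partial_{k_j}$. As
$A^j=\partial_{k_j}A$, the two terms cancel.

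For $\lambda$ itself, use $lA^jR=V^j\mathrm{Id}$ and
$l(\partial_jA)R=(\partial_j\lambda)\mathrm{Id}$. The result is
$\D\mu+G\mu+\mu\tilde G^\top=0$, with $G$ as in \eqref{eq:tr} and
\[
  \tilde G=l\big(\partial_tR+V^j\partial_jR-\partial_jA\,\partial_{k_j}R
  -(\partial_jA^j)R-BR\big).
\]
Applying $l\,\partial_j\partial_{k_j}$ to $(A-\lambda)R=0$ yields
\[
  l\big((\partial_jA^j)R+(A^j-V^j)\partial_jR
  +(\partial_jA-\partial_j\lambda)\partial_{k_j}R\big)
  =(\partial_jV^j)\mathrm{Id}.
\]
The left side equals $G-\tilde G$. This proves \eqref{eq:tr}.\qed

\section{Jacobi identity}

We complete the proof of Theorem \ref{thm:a}. Use the Lie--Poisson
variables of \cite{BVa}, namely the absolute momentum density $\mathbf m$
and the densities $\rho_1=h$, $\rho_2=h\theta$, $\rho_{a+2}=h\tau_a$. The
bracket of $\J_0+\Pi_\psi$ is
\[
  \{\U,\V\}=\{\U,\V\}_0-\int\psi(\theta)
  \Big[\frac{\delta\U}{\delta\rho_3},\frac{\delta\V}{\delta\rho_3}\Big],
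\]
where $\{\,,\}_0$ satisfies the Jacobi identity \cite{BVa}. Second
variations cancel from the Jacobi sum of a skew-adjoint operator
\cite{Olver}. So it is enough to test the linear functionals
$\M_\v=\int\v\cdot\mathbf m$ and $\R^i_a=\int a\rho_i$, with $\v$ and $a$
of compact support.

The bracket of two $\M$'s is an $\M$, and
$\{\R^i_a,\M_\v\}=\R^i_{\v\cdot\nabla a}$. The bracket of two $\R$'s
vanishes except for
\[
  \{\R^3_a,\R^3_{a'}\}=-\int\psi(\theta)[a,a'].
\]
This last functional depends only on $\rho_1$ and $\rho_2$, so it commutes
with every $\R$. Hence the only Jacobi sum that can differ from that of
$\{\,,\}_0$ belongs to the triple $(\R^3_a,\R^3_{a'},\M_\v)$.

The flow of $\M_\v$ advects $\theta$ by $\v$, so
\[
  \{\{\R^3_a,\R^3_{a'}\},\M_\v\}=\int(\v\cdot\nabla\psi)[a,a'].
\]
On the other hand,
\begin{align*}
  \{\{\R^3_a,\M_\v\},\R^3_{a'}\}+\{\R^3_a,\{\R^3_{a'},\M_\v\}\}
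  &=-\int\psi\big([\v\cdot\nabla a,a']+[a,\v\cdot\nabla a']\big)\\
  &=-\int\psi\,\nabla\cdot\big([a,a']\v\big).
\end{align*}
The two expressions agree after an integration by parts.\qed

\end{document}
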